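# Constrained sampling with subpolynomially many queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mirror descent minimizes a function that is $\alpha$-convex and $\beta$-smooth relative to a mirror map in a dimension-free number of steps, whereas its sampling counterparts pay a power of the dimension. We remove this power for the logarithmic barrier of an arbitrary polytope. From a cold start, sampling reduces to $\widetilde O((1+\beta)/\alpha)$ unconstrained problems of condition number two. Recent results for unconstrained sampling then give a number of gradient and Hessian–vector queries that is subpolynomial in the dimension. We prove similar reductions for log-determinant barriers and for arbitrary separable constraints and penalties. The main tool extends a function that is smooth only on a convex set to a globally smooth function whose gradient costs few queries.

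## 1 Introduction

We want to sample from $\pi\propto e^{-V}$, where $V:\mathbb R^d\to\mathbb R\cup\{\infty\}$ is convex and its derivatives are available through an oracle. The constraint set and its geometry are known, and only queries to the unknown potential are counted.

The corresponding optimization problem is well understood. If $\alpha\nabla^2\phi\preceq\nabla^2V\preceq\beta\nabla^2\phi$ for a known mirror map $\phi$, then mirror descent converges in $\widetilde O(\beta/\alpha)$ steps in every dimension [BBT17, LFN18]. Ahn and Chewi [AC21] carried this framework over to sampling. Their mirror-Langevin algorithm (MLA) reaches KL error $\varepsilon$ in $\widetilde O(\beta'd/(\alpha\varepsilon))$ steps, where $\beta'$ also involves a relative Lipschitz constant of $V$. They asked whether a mirror map can reduce the dimension dependence, and called for sampling analogues of interior-point methods.

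**Technical motivation.** For unconstrained, well-conditioned potentials, $d^{o(1)}$ queries are now known to suffice [Ope26, GYH+26]. These results require a Hessian bound on all of $\mathbb R^d$. A constrained potential has no such bound, and restricting to a region where it has one does not help directly, because the sampler may query anywhere. The published bounds for constrained targets remain polynomial in $d$.

<p align="center"><i>Do constraints force a polynomial dependence on the dimension?</i></p>

**Our contributions.** We show that the answer is no in two settings:

1. potentials that are strongly convex and smooth relative to the logarithmic barrier of any polytope, or to a log-determinant barrier at an additive cost in the block size (Theorem 1);
2. smooth potentials plus any separable convex function, which covers boxes, orthants and $\ell_1$ penalties (Theorem 2).

In both settings, the number of unconstrained problems we solve is the condition number times a polylogarithmic factor. To our knowledge, these are the first subpolynomial query bounds for such classes.

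The proof has two new ingredients. The first is an extension theorem based on the polarization identity (Theorem 3). The second is a procedure that locates the region carrying a conditional distribution, although the mean of that distribution may lie $\sqrt d$ standard deviations from its mode.

Our algorithm uses Hessian–vector products and a bound on $\nabla^3V$, which enters only through its logarithm. We do not treat general convex constraints.

**Other related works.** Mirror-Langevin discretizations are analyzed in [ZPFP20, AC21, LTVW22], and high-accuracy versions in [SWW24, CCRZ26]. For a smooth potential plus a general convex function, Liu and Chewi [LC26] use $\widetilde O(\kappa\sqrt d)$ oracle calls, where $\kappa$ is the condition number.

Our outer loop is the proximal sampler [LST21, CCSW22] in the log-Laplace form of [GLLST23, GST26]. The closest work is that of Gu, Shi, Tian and Yang [GSTY26], who apply this sampler to the uniform distribution on a polytope with $m$ constraints and obtain $\widetilde O(m)$ iterations. The idea of confining the conditional distribution to a box of slacks, and replacing its potential by a smooth surrogate, appears there. Their box around the mode requires a regularization of order $\sqrt d$, and their potential is known explicitly. Our regularization is polylogarithmic for fixed $\beta$, and our potential is unknown.

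## 2 The algorithm

### 2.1 Background

We write $|\cdot|$ for the Euclidean norm and assume $d\ge2$.

**Barrier mirror maps.** Let $S(x)=S_0+\mathcal A(x)$ be an affine map into block-diagonal symmetric $m\times m$ matrices, with blocks of size at most $k\ge 1$. Let $B$ be a $d\times d$ matrix. On the nonempty set $\mathcal Q=\{x:S(x)\succ0\}$, define
$$\phi(x)=\tfrac12|Bx|^2-\log\det S(x),\tag{2.1}$$
and assume $\nabla^2\phi\succ0$. The choice $k=1$, $B=0$ gives the logarithmic barrier of a polytope, and $m=0$, $B=I$ gives Euclidean geometry. Put $n=m+d$. At $x\in\mathcal Q$ we use the local norm and the *box norm*,
$$|v|_x^2=\langle v,\nabla^2\phi(x)v\rangle,\qquad \|v\|_x=\max\{|Bv|_\infty,\ \|S(x)^{-1/2}\mathcal A(v)S(x)^{-1/2}\|_{\rm op}\}.$$
They satisfy $\|v\|_x\le|v|_x\le\sqrt n\,\|v\|_x$.

**Divergences.** Let $D_\phi(x,y)=\phi(x)-\phi(y)-\langle\nabla\phi(y),x-y\rangle$ and $J(x,y)=D_\phi(x,y)+D_\phi(y,x)$. The Bregman transport cost $\mathcal D_\phi(q,p)$ is the infimum of $\mathbb E D_\phi(Y,X)$ over couplings of $Y\sim q$ and $X\sim p$. If $p\propto e^{-U}$ and $U-a\phi$ is convex, then
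$$\mathrm{KL}(q\,\|\,p)\ge a\,\mathcal D_\phi(q,p).\tag{2.2}$$
This is the inequality of Cordero-Erausquin [CE17]; see also [AC21, Corollary 1] and Appendix B.

**Strong log-concavity.** An $a$-strongly log-concave measure $p$ has Poincaré constant at most $1/a$, and its $1$-Lipschitz functions are $1/a$-subgaussian. If $q\propto e^{-w}p$, then [BGL14]
$$a^2W_2^2(q,p)\le 2a\,\mathrm{KL}(q\,\|\,p)\le\mathbb E_q|\nabla w|^2.\tag{2.3}$$

**Euclidean samplers.** A *Euclidean sampler* draws from $e^{-W}$ to total variation error $\varepsilon$, for every $W\in C^2(\mathbb R^d)$ with $I\preceq\nabla^2W\preceq2I$ and $|\nabla W(0)|\le1$. We write $\mathsf T(d,\varepsilon)\ge1$ for its number of exact gradient queries. We use two such samplers as black boxes.

- For each $\gamma>0$, one can take $\mathsf T\le C_\gamma(d+\varepsilon^{-1})^\gamma$ on every run [GYH+26, Theorem 1], which builds on [Ope26].
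- One can take $\mathsf T\le d^{1/5}\operatorname{polylog}(d/\varepsilon)$ in expectation [CCLZ26, Theorem 1.1].

As in [Ope26], computation between queries is unrestricted. For us, a *query* returns $\nabla V(x)$ or a product $\nabla^2V(x)v$.

### 2.2 A proximal sampler with re-centering

Fix $\lambda>(k-1)/2$. Let $Q_x$ be the law of
$$\eta=\lambda B^\top Bx+\sqrt\lambda\,B^\top Z-\mathcal A^*(\Theta).$$
Here $Z$ is a standard Gaussian vector. The blocks $\Theta_j$ of $\Theta$, of size $k_j$, are independent Wishart matrices with densities proportional to $(\det\Theta_j)^{\lambda-(k_j+1)/2}e^{-\operatorname{tr}\Theta_jS_j(x)}$. Dividing densities gives
$$\frac{dQ_x}{dQ_y}(\eta)=e^{\langle\eta,x-y\rangle-\lambda\phi(x)+\lambda\phi(y)},\qquad \mathrm{KL}(Q_x\,\|\,Q_y)=\lambda D_\phi(y,x).\tag{2.4}$$

> **The re-centered proximal sampler (RPS).** Start at $X_0=x_0$ and repeat:
>
> **(RPS:1)** Draw $\eta\sim Q_{X_t}$.
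>
> **(RPS:2)** Draw $X_{t+1}$ from $p^\eta\propto\exp(-V-\lambda\phi+\langle\eta,\cdot\rangle)$. To do so, locate a box carrying almost all the mass of $p^\eta$, extend the potential from that box to $\mathbb R^d$, and call the Euclidean sampler.

By (2.4), the exact iteration is a Gibbs sampler for $\pi(dx)Q_x(d\eta)$. Appendix C specifies how the box is found.

## 3 Query complexity

**Assumption 1 (Relative convexity and smoothness).** The mirror map has the form (2.1). The potential $V\in C^3(\mathcal Q)$ satisfies $\alpha\nabla^2\phi\preceq\nabla^2V\preceq\beta\nabla^2\phi$ with $\alpha>0$, and $e^{-V}$ is integrable on $\mathcal Q$.

**Assumption 2 (Third derivative).** For all $x\in\mathcal Q$ and $v\in\mathbb R^d$, we have $|\nabla^3V(x)[v,v,v]|\le M|v|_x^3$.

**Assumption 3 (Initialization).** We are given $x_0\in\mathcal Q$ and a number $R$ that bounds both $\mathbb E_{Y\sim\pi}D_\phi(Y,x_0)$ and the dual local norm of $\nabla V(x_0)$.

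For $\varepsilon\in(0,1/4)$ and a large absolute constant $C_0$, put
$$L=C_0+\log(n+\beta+\alpha^{-1}+M+R+\varepsilon^{-1}).$$

**Theorem 1 (Barrier mirror maps).** *Under Assumptions 1–3, let $K=(k+\beta)/\alpha$. Then RPS returns a sample within total variation distance $\varepsilon$ of $\pi$. It makes $O(KL^{10})$ calls to a Euclidean sampler at an accuracy $\varepsilon'=\Omega(\varepsilon/(KL^{10}))$, and uses $O(KL^{13}\,\mathsf T(d,\varepsilon'))$ queries in total.*

*Proof.* See Appendix C.3. ∎

The next result allows hard walls and kinks.

**Theorem 2 (Separable constraints).** *Let $V(x)=f(x)+\sum_ig_i(x_i)$, where the $g_i:\mathbb R\to\mathbb R\cup\{\infty\}$ are known closed convex functions whose domains have nonempty interior. Suppose that $f\in C^3(\mathbb R^d)$ has $\|\nabla^2f\|_{\rm op}\le\beta$ and $\|\nabla^3f\|_{\rm op}\le M$, and that $V-\frac\alpha2|\cdot|^2$ is convex, where $0<\alpha\le\beta$. Suppose we are given $x_0$ with $\frac12\mathbb E_\pi|Y-x_0|^2\le R$. Then the conclusion of Theorem 1 holds with $n=d$ and $K=\beta/\alpha$, where the queries are made to $f$.*

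*Proof.* See Appendix C.4. ∎

Substituting the two Euclidean samplers gives the following bounds.

**Corollary 1.** *In either setting, and for every fixed $\gamma>0$, it suffices to make*
$$C_\gamma\,K\,(dK/\varepsilon)^{\gamma}\,L^{14}$$
*queries on every run. Alternatively, $Kd^{1/5}L^{O(1)}$ queries suffice in expectation.*

**Remark 1 (Dimension dependence).** Suppose $K$ and $\varepsilon$ are fixed and the other parameters are polynomial in $d$. Then the optimal exponent of $d$ is zero. For polytopes with $\beta\ge1$ we have $K\le2\beta/\alpha$, which is the rate of mirror descent. Any future improvement in $\mathsf T$ transfers to both settings.

**Remark 2 (Second-order queries).** Assumption 2 and the Hessian–vector products are used only to give the Euclidean sampler an *exact* oracle, through Theorem 3(iv). Gradients of $V$ alone produce that oracle up to an exponentially small error. The samplers we cite are stated for exact oracles, so we do not claim a gradient-only version.

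**Remark 3 (Comparison with [AC21]).** The guarantee for MLA covers every self-concordant mirror map and uses only gradients. It is linear in $d$ and in a relative Lipschitz constant, and gives $d^{3/2}$ for the Dirichlet example of [AC21]. Theorem 1 needs no global Lipschitz bound.

## 4 Extending a smooth function with few queries

A function with Lipschitz gradient on a convex set has a globally smooth extension [Wel73], but the classical constructions depend on the whole function. Composing $f$ with a smooth retraction $\xi$ is cheap. However, it creates the Hessian term $\nabla f\cdot D^2\xi$, which can be of order $\sqrt d$.

We instead let the retraction depend on the gradient. The extension then agrees with $f$ wherever both the point and the gradient are small, and this is enough for sampling.

**Theorem 3 (Extension by polarization).** *Let $\|\cdot\|$ be a norm with $\|v\|\le|v|\le\sqrt n\|v\|$, where $n\ge d$, and let $\mathcal B_b$ be its ball of radius $b$. Let $0<\sigma\le1/10$. Suppose $f$ is $C^2$ near $\mathcal B_b$ and $\|\nabla^2f\|_{\rm op}\le\sigma^2$ on $\mathcal B_b$. One can associate with $f$ a function $\tilde f\in C^2(\mathbb R^d)$ and a map $u:\mathbb R^d\to\nabla f(\mathcal B_b)$ with the following properties.*

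*(i) Everywhere, $\|\nabla^2\tilde f\|_{\rm op}\le2\sigma$ and $\|\nabla\tilde f\|\le\sigma b$. The map $u$ is $2\sigma^2$-Lipschitz.*

*(ii) Let $N(y)=\|y\|+\|u(y)\|/\sigma$. Then $N(y)\le b/2$ if and only if $y\in\mathcal B_b$ and $\|y\|+\|\nabla f(y)\|/\sigma\le b/2$. On this set, $\tilde f=f$ and $\nabla\tilde f=u=\nabla f$.*

*(iii) Let $f_1$ be another such function, with $|\nabla f_1-\nabla f-w|\le e$ on $\mathcal B_b$ for a constant vector $w$. Then $|u_1-u-w|\le2(e+\sigma|w|)$ and $|\nabla\tilde f_1-\nabla\tilde f|\le|u_1-u|$.*

*(iv) Suppose also that $f$ is $C^3$ and $\|\nabla^3f\|_{\rm op}\le M$ on $\mathcal B_b$. For each $\ell\ge1$ there are $\tilde f_\ell\in C^2(\mathbb R^d)$ and a map $u_\ell$ such that $\nabla\tilde f_\ell(y)$ and $u_\ell(y)$ are computed exactly with $O(\ell)$ queries to $f$. With $E=2^{-\ell}\operatorname{poly}(n,M,b,1/b,1/\sigma)$, they satisfy*
$$|\nabla\tilde f_\ell-\nabla\tilde f|\le E,\qquad|u_\ell-u|\le E,\qquad\|\nabla^2\tilde f_\ell\|_{\rm op}\le3\sigma+E.$$

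*Proof.* See Appendix D. ∎

To compare a measure with its extension, it is enough to check that one of them concentrates on the set of agreement.

**Corollary 2.** *Let the probability densities $p$ and $q$ be positive multiples of each other on $\{N\le b/2\}$. Suppose that $p(N>b/4)\le\zeta\le1/2$ and that $q$ has Poincaré constant at most $b^2/64$. Then $q(N>b/2)\le2\zeta$ and $\|p-q\|_{\rm TV}\le3\zeta$.*

*Proof.* Put $A_1=\{N\le b/4\}$ and $A_2=\{N\le b/2\}$. Since $N$ is $2$-Lipschitz, there is an $8/b$-Lipschitz function $\chi$ equal to $1$ on $A_1$ and to $0$ off $A_2$. Then
$$q(A_1)\,q(A_2^c)\le\operatorname{Var}_q\chi\le q(A_2\setminus A_1)\le2\zeta\,q(A_1),$$
where the last step uses proportionality. Thus $q(A_2^c)\le2\zeta$. Finally, $p$ and $q$ have the same conditional law on $A_2$. ∎

## 5 Application to Bayesian logistic regression

We return to the model of [AC21, Section 5]. Let $f$ be the negative log-likelihood of a logistic regression with covariates $\omega_i\in\mathbb R^d$. Then $f\ge0$ and
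$$0\preceq\nabla^2f\preceq\beta_0I,\qquad \beta_0=\tfrac14\Big\|\sum_i\omega_i\omega_i^\top\Big\|_{\rm op},\qquad\|\nabla^3f\|_{\rm op}\le\sum_i|\omega_i|^3.$$

Restrict the parameter to a polytope whose defining inequalities include those of $[-1,1]^d$. Take the prior proportional to $e^{-a\phi}$, where $\phi$ is the logarithmic barrier and $a>0$.

Since $\nabla^2\phi\succeq2I$, Assumption 1 holds with $\alpha=a$ and $\beta=a+\beta_0/2$. Start at the minimizer $x_0$ of $\phi$. By (B.4), $\mathbb E V(Y)\le V(x_0)+d$, so $\mathbb E D_\phi(Y,x_0)\le(d+f(x_0))/a$. Theorem 1 therefore applies with $K=O(1+(1+\beta_0)/a)$.

| Algorithm | Queries |
|---|---|
| MLA [AC21] | $\widetilde O(d^{3/2})$ at best |
| Composite proximal sampler [LC26] | $\widetilde O(d^{1/2})$ |
| RPS | $d^{o(1)}$ |

*Table 1. Guarantees for fixed $a,\beta_0,\varepsilon$, when the other parameters are polynomial in $d$.*

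For the prior $\mathcal N(0,I/a)$ truncated to the cube, Theorem 2 gives the same conclusion with $K=1+\beta_0/a$. It also covers the uniform prior on the cube when the likelihood is strongly log-concave there.

Theorem 1 applies as well to likelihoods with no Euclidean smoothness. Consider Poisson counts $c_i$ with means $\langle\omega_i,x\rangle$, where $\omega_i\ge0$, and independent Gamma priors of shape $a+1$ on the orthant. Jensen's inequality gives $\alpha=a$ and $\beta\le a+\max_j\sum_{i:\,\omega_{ij}>0}c_i$.

## A Open questions

1. Do $d^{o(1)}$ queries suffice for a well-conditioned potential restricted to an arbitrary known convex set? Our results leave this open even for general polytopes, unless the density vanishes at the boundary as in Assumption 1.
2. Can Assumption 2 and the Hessian–vector products be removed? A stable version of the sampler of [Ope26] would be enough.
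3. Is the block size $k$ necessary in Theorem 1?

## B Details on the barrier geometry

If $S(y)\succeq\tau S(x)$ with $0<\tau\le1$, then $\|v\|_y\le\|v\|_x/\tau$ and $|v|_y\le|v|_x/\tau$. In particular, if $\|y-x\|_x\le t<1$, then $y\in\mathcal Q$, and each norm at $y$ lies between $(1+t)^{-1}$ and $(1-t)^{-1}$ times the corresponding norm at $x$.

Let $t_i$ be the eigenvalues of $S(y)^{-1}S(x)$. With $\omega(t)=t-1-\log t$ and $j(t)=t+1/t-2$, we have
$$D_\phi(x,y)=\tfrac12|B(x-y)|^2+\sum_i\omega(t_i),\qquad J(x,y)=|B(x-y)|^2+\sum_ij(t_i).$$
Writing $D=D_\phi(x,y)$, it follows that
$$|x-y|_y^2\le C(D+D^2),\qquad S(x)\preceq2(1+D)S(y).\tag{B.1}$$

The function $s\mapsto j(e^s)=4\sinh^2(s/2)$ is convex, and $j(st)\le2j(s)+2j(t)+j(s)j(t)$. Combining this with Lidskii's majorization for the eigenvalues of a product [Bha97, Section III.4] gives
$$2+J(x,w)\le(2+J(x,y))\,(2+J(y,w)),\tag{B.2}$$
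$$J(x,w)\le3J(x,y)+4|w-y|_y^2\qquad\text{if }\|w-y\|_y\le1/2.\tag{B.3}$$

For $Y\sim\pi$ and $x_0\in\mathcal Q$, the change of variables $Y\mapsto Y+t(x_0-Y)$ and Jensen's inequality give, as $t\downarrow0$,
$$\mathbb E\langle\nabla V(Y),Y-x_0\rangle\le d.\tag{B.4}$$

We use (2.2) for potentials that may take the value $\infty$, so we recall the argument. Let $(X,Y)$ be the Brenier coupling of $p$ and $q$, and let $X_t=(1-t)X+tY$. Displacement convexity of the entropy gives
$$0\le\mathrm{KL}(\operatorname{law}X_t\,\|\,p)\le t\,\mathrm{KL}(q\,\|\,p)-a\,\mathbb E[(1-t)\phi(X)+t\phi(Y)-\phi(X_t)].$$
Divide by $t$ and apply Fatou's lemma.

## C Proofs of the query bounds

A quantity is *polynomial* if it is at most $e^{O(L)}$, and *negligible* if it is at most $e^{-\Omega(L^2)}$. Since $C_0$ is large, the total of polynomially many negligible errors is far below $\varepsilon$. If the algorithm ever meets an undefined operation, it outputs $x_0$.

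Every potential passed to the Euclidean sampler has condition number at most two and a polynomial gradient at the origin. Rescaling and $O(L)$ steps of gradient descent put it in the form required in Section 2.1. We always use Theorem 3(iv) with $\ell=\lceil L^2\rceil$. Then $E$ is negligible, and each call costs $O(L^3\mathsf T)$ queries.

### C.1 Per-iteration progress bound

The following bound plays the role of [AC21, Lemma 1]. Its first step is a shifted composition in the sense of [AlC23].

**Proposition 1.** *Suppose $V-\alpha\phi$ is convex, and let $\mu_t$ be the law of the exact iterate $X_t$. Then*
$$\mathrm{KL}(\mu_{t+1}\,\|\,\pi)+(\lambda+\alpha)\,\mathcal D_\phi(\pi,\mu_{t+1})\le\lambda\,\mathcal D_\phi(\pi,\mu_t).$$

*Proof.* Couple $Y\sim\pi$ optimally with $X_t$, and draw $\eta\sim Q_{X_t}$. Let $\Gamma$ be the law of $(Y,\eta)$, and let $\Pi(dy,d\eta)=\pi(dy)Q_y(d\eta)$. Convexity of KL and (2.4) give
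$$\mathrm{KL}(\Gamma\,\|\,\Pi)\le\mathbb E\,\mathrm{KL}(Q_{X_t}\,\|\,Q_Y)=\lambda\,\mathcal D_\phi(\pi,\mu_t).$$
Conditioning on $\eta$ instead gives
$$\mathrm{KL}(\Gamma\,\|\,\Pi)=\mathrm{KL}(\mu_tQ\,\|\,\pi Q)+\mathbb E\,\mathrm{KL}(\operatorname{law}(Y\mid\eta)\,\|\,p^\eta).$$
The first term is at least $\mathrm{KL}(\mu_{t+1}\,\|\,\pi)$, by data processing. The second is at least $(\lambda+\alpha)\mathcal D_\phi(\pi,\mu_{t+1})$, by (2.2) and mixing the resulting couplings over $\eta$. ∎

Hence, for all $t\ge1$,
$$\mathcal D_\phi(\pi,\mu_t)\le R,\qquad\mathrm{KL}(\mu_t\,\|\,\pi)\le\lambda R\,(1+\alpha/\lambda)^{1-t}.\tag{C.1}$$
After $t_*=O(\lambda L/\alpha)$ steps, the exact chain is within total variation distance $\varepsilon/4$ of $\pi$.

It remains to implement (RPS:2). We couple the implemented chain to the exact one, and each call of the Euclidean sampler to an exact draw. Choose $\varepsilon'$ so that these calls contribute total error at most $\varepsilon/4$. We also discard events of negligible probability, and at each step an event of probability at most $\varepsilon/(4t_*)$ on which an initial bound fails. The total error is then at most $\varepsilon$.

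### C.2 Iteration with a dead zone

Our measurements will have errors that are small in the box norm but large in the Euclidean norm. Feeding such errors through a nonlinear map could create a large bias in one direction. We therefore correct only the part of a measurement that lies outside a slowly growing box.

Let $\|\cdot\|\le|\cdot|$ be a norm, with balls $\mathcal B_s$. Write $\Lambda_s(w)=\operatorname{proj}_{\mathcal B_s}(w)-w$, using the Euclidean projection. The map $\Lambda_s$ is $1$-Lipschitz.

**Lemma 1.** *Suppose $\Psi:\mathbb R^d\to\mathbb R^d$ satisfies*
$$|\Psi(\theta')-\Psi(\theta)-(\theta'-\theta)|\le\tfrac1{10}|\theta'-\theta|.\tag{C.2}$$
*Let $e$ be the Euclidean distance from $\Psi(\theta_0)$ to $\mathcal B_s$. Iterate $\theta_{i+1}=\theta_i+\Lambda_{s+(2i+1)\nu}(\widehat\Psi_i)$, where $\|\widehat\Psi_i-\Psi(\theta_i)\|\le\nu$. Then*
$$|\theta_i-\theta_0|\le2e,\qquad\|\Psi(\theta_i)\|\le s+(2i+2)\nu+10^{-i}e.$$

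*Proof.* Let $\delta_i=\theta_{i+1}-\theta_i$, so that $|\delta_0|\le e$. By (C.2), $\widehat\Psi_{i+1}$ is the sum of three vectors: the point $\widehat\Psi_i+\delta_i\in\mathcal B_{s+(2i+1)\nu}$, a vector in $\mathcal B_{2\nu}$, and a vector of Euclidean norm at most $|\delta_i|/10$. Therefore $|\delta_{i+1}|\le|\delta_i|/10$, and both claims follow. ∎

### C.3 Proof of Theorem 1

Let $\sigma\le1/30$ be a small absolute constant, fixed in Step 5 before $C_0$ is chosen. Constants denoted by $C$ do not depend on $\sigma$. Set
$$\lambda=L^6(k+\beta),\quad\nu=L^{-2},\quad b=\sigma^2/4,\quad r=\sigma b/20,\quad\tau=4\sigma.$$

Fix $\eta$ and let $F=\phi+(V-\langle\eta,\cdot\rangle)/\lambda$. Then
$$\nabla^2\phi\preceq\nabla^2F\preceq(1+L^{-6})\nabla^2\phi.$$
Consider the tilts $p_\theta\propto e^{-\lambda(F-\langle\theta,\cdot\rangle)}$, and write $z(\theta)$ for the mean of $p_\theta$. Our target is $p_0=p^\eta$, with mean $z^\star=z(0)$.

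An integrable log-concave function has exponential tails, so the set of admissible $\theta$ is open. Therefore $z$ is a diffeomorphism from this set onto $\mathcal Q$ [BN78, Chapter 9]. Its inverse is the gradient of a convex function $G$, which satisfies
$$\nabla^2G(z(\theta))=(\lambda\operatorname{Cov}p_\theta)^{-1}$$
and is minimized at $z^\star$. We will find $z^\star$, to within a box, by minimizing $G$.

#### Step 1: concentration in the box norm

**Lemma 2.** *Let $X\sim p_\theta$ and $z=z(\theta)$, and let $c\in\mathcal Q$ satisfy $\|z-c\|_c\le1/10$. Except with negligible probability,*
$$\|X-z\|_c\le\nu,\qquad\|\nabla^2\phi(c)^{-1}(\nabla F(X)-\theta)\|_c\le\nu.$$

*Proof.* At any point $x$, the box norm is at most twice the maximum of $n9^k$ absolute values of linear functionals, each of dual local norm at most one. These are the coordinates of $Bv$ and the functionals $w^\top\mathcal A(v)w$, where $S(x)^{1/2}w$ ranges over a $1/4$-net of the unit sphere in each block. Since $\lambda\nu^2\ge L^2k$, a tail bound $2e^{-\Omega(\lambda\nu^2)}$ for each functional suffices.

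For the first claim, take $x=z$ and let $s(y)=w^\top S(y)w$, so that $s(X)$ has mean one. The function $\log\det S-\log s$ is concave, being the log-determinant of a Schur complement up to a constant. By Prékopa's theorem, $s(X)$ is either constant or has a density of the form $s^\lambda$ times a log-concave function.

In the latter case, the ratio of this density to the Gamma density of shape $\lambda+1$ and mean one is log-concave. Hence $s(X)$ is dominated in convex order by that Gamma law [Whi85], and Chernoff's bound applies. Each coordinate of $BX$ is constant or $\lambda$-strongly log-concave. This proves the first claim, because the norms at $z$ and $c$ are comparable.

For the second claim, let $|v|_c\le1$ and $|t|\le1/4$. On the event $\mathcal E=\{\|X-z\|_c\le\nu\}$, we have $\nabla^2F\preceq5\nabla^2\phi(c)$ on the segment from $X$ to $X-tv$. Taylor's formula gives
$$\mathbb E\big[\mathbf 1_{\mathcal E}\,e^{t\lambda\langle v,\nabla F(X)-\theta\rangle-3\lambda t^2}\big]\le\mathbb E\,\frac{p_\theta(X-tv)}{p_\theta(X)}\le1.$$
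Take $t=\pm\nu/12$ and apply Markov's inequality. ∎

#### Step 2: a local model

Fix a center $c\in\mathcal Q$. Use affine coordinates in which $c=0$ and $\nabla^2\phi(c)=I$, and write $\|\cdot\|=\|\cdot\|_c$. The function
$$f_\theta(y)=F(y)-\langle\theta,y\rangle-\tfrac12|y|^2$$
has Hessian at most $\sigma^2$ in norm on $\mathcal B_b$, and a polynomial third derivative there. For *every* $\theta\in\mathbb R^d$, Theorem 3 lets us define
$$\tilde p_\theta\propto e^{-\lambda(|y|^2/2+\tilde f_\theta(y))},\qquad\Psi(\theta)=-\mathbb E_{\tilde p_\theta}u_\theta.$$
By Theorem 3(iv) and (2.3), one call to the Euclidean sampler draws from $\tilde p_\theta$, up to a negligible additional error.

**Lemma 3.**

*(a) The map $\Psi$ satisfies (C.2). One call gives an estimate $\widehat\Psi$ with $\|\widehat\Psi-\Psi(\theta)\|\le\nu$, except with negligible probability.*

*(b) If $\|z(\theta)\|\le r$, then $\|p_\theta-\tilde p_\theta\|_{\rm TV}$ and $|\Psi(\theta)-z(\theta)|$ are negligible. Moreover, $(1-3\sigma)I\preceq\nabla^2G\preceq(1+3\sigma)I$ on $\mathcal B_r$.*

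*(c) If $\|\Psi(\theta)\|\le r/2$, then $\theta$ is admissible and $|\Psi(\theta)-z(\theta)|$ is negligible.*

*Proof.* (a) Put $\delta=\theta'-\theta$. Theorem 3(iii) gives $|u_{\theta'}-u_\theta+\delta|\le2\sigma|\delta|$. Together with (2.3), it also gives $W_2(\tilde p_\theta,\tilde p_{\theta'})\le2|\delta|$. Since $u_\theta$ is $2\sigma^2$-Lipschitz, the left side of (C.2) is at most $3\sigma|\delta|$.

For the estimate, draw $Y\sim\tilde p_\theta$ and return the approximation to $-u_\theta(Y)$ from Theorem 3(iv). Gaussian concentration and the net from Lemma 2 bound its error.

(b) Let $X\sim p_\theta$. By Lemma 2, except with negligible probability, $\|X\|\le r+\nu$ and $\|\nabla f_\theta(X)\|\le r+2\nu$. Then $N(X)\le b/4$ by Theorem 3(ii). Corollary 2 shows that the total variation distance $\zeta$ is negligible.

Both measures are log-concave. By Borell's lemma, an affine function that has mean zero and variance one under $\tilde p_\theta$ has fourth moment $O(1)$ under both. By Cauchy–Schwarz, its first two moments under the two measures differ by $O(\sqrt\zeta)$.

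The Brascamp–Lieb and Cramér–Rao inequalities place $(\lambda\operatorname{Cov}\tilde p_\theta)^{-1}$ between $(1-2\sigma)I$ and $(1+2\sigma)I$. This proves the claim about $\nabla^2G$.

Finally, $\mathbb E[Y+\nabla\tilde f_\theta(Y)]=0$ for $Y\sim\tilde p_\theta$. The map $\nabla\tilde f_\theta-u_\theta$ is $1$-Lipschitz and vanishes off an event of negligible probability, so its mean is negligible. Thus $\Psi(\theta)$, $\mathbb EY$ and $z(\theta)$ agree up to negligible errors.

(c) Let $\theta'=\nabla G(\Psi(\theta))$. By (b), $|\Psi(\theta')-\Psi(\theta)|$ is negligible, so $|\theta'-\theta|$ is negligible by (C.2). Also $\nabla^2G\succeq I/2$ on the Euclidean ball of radius $r/2$ around $\Psi(\theta)$. Hence $G-\langle\theta,\cdot\rangle$ has a critical point within distance $2|\theta'-\theta|$ of $\Psi(\theta)$. ∎

Applying (b) with each point of $\mathcal Q$ as the center gives
$$(1-3\sigma)\nabla^2\phi\preceq\nabla^2G\preceq(1+3\sigma)\nabla^2\phi\quad\text{on }\mathcal Q.\tag{C.3}$$

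#### Step 3: finding a tilt whose mean lies in the box

**Lemma 4.** *Suppose there is a point $z'$, not necessarily known, such that $\|z'-c\|_c\le r/10$ and $\Delta=G(z')-G(z^\star)$ is polynomial. With $O(L)$ calls we can find $\theta$ and $\hat z$ such that $z=z(\theta)$ satisfies*
$$\|z-c\|_c\le r,\qquad|z-z'|_c\le C(\sqrt\Delta+\nu),\qquad\|\hat z-z\|_{\hat z}\le3\nu.$$

*Proof.* Use the coordinates of Step 2. Let $\bar z$ minimize $G$ over $\mathcal B_{r/8}$, and put $\bar\theta=\nabla G(\bar z)$. Optimality gives $\langle\bar\theta,\bar z\rangle=-\frac r8\|\bar\theta\|_*$, where $\|\cdot\|_*\ge|\cdot|$ is the dual norm. Therefore
$$\Delta\ge G(z')-G(\bar z)\ge\tfrac r{40}\|\bar\theta\|_*+\tfrac14|z'-\bar z|^2.\tag{C.4}$$

Starting from $\theta_0=0$, iterate $\theta_{i+1}=\Lambda_{r/4}(\widehat\Psi_i-\theta_i)$. By Lemma 3,
$$\widehat\Psi_i-\theta_i=x_i-\bar\theta+e_i,$$
where $x_i\in\bar z+\mathcal B_\nu\subset\mathcal B_{r/4}$, and $|e_i|$ is at most $|\theta_i-\bar\theta|/10$ plus a negligible term.

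Let $\vartheta=\Lambda_{r/4}(x_i-\bar\theta)$, and let $q=x_i-\bar\theta+\vartheta$ be the corresponding projection. Then $\vartheta-\bar\theta=q-x_i$ and $\langle\vartheta,q-x_i\rangle\le0$. Hence, by (C.4),
$$|\vartheta-\bar\theta|^2\le-\langle\bar\theta,q-x_i\rangle\le\tfrac r2\|\bar\theta\|_*\le20\Delta.$$
Since $\Lambda_{r/4}$ is $1$-Lipschitz, $|\theta_{i+1}-\bar\theta|\le|e_i|+5\sqrt\Delta$. By (C.4), $|\bar\theta|$ is polynomial. After $O(L)$ steps we therefore have $|\theta_i-\bar\theta|\le C(\sqrt\Delta+\nu)$.

From this point, run $O(L)$ steps of Lemma 1 with $s=r/8$. The initial distance $e$ is at most $C(\sqrt\Delta+\nu)$, and $L\nu=1/L$ is small. The resulting $\theta$ satisfies
$$\|\Psi(\theta)\|\le r/2,\qquad|\Psi(\theta)-\bar z|\le C(\sqrt\Delta+\nu).$$
Let $\hat z$ be one more estimate of $\Psi(\theta)$. The claims follow from Lemma 3(c) and (C.4). ∎

#### Step 4: moving the box

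We now know $\nabla G(z)=\theta$ exactly, but we know $z$ only to within a box. We take a mirror step in which $S$ may grow arbitrarily but may shrink by at most the factor $\tau$. This keeps the uncertainty in $z$ small at the new point.

**Lemma 5.** *Let $z=z(\theta)$, and suppose $v=\hat z-z$ satisfies $\|v\|_{\hat z}\le3\nu$. Define*
$$c^+=\operatorname*{argmin}_{x\,:\,S(x)\succeq\tau S(\hat z)}\{\langle\theta,x\rangle+(1+\tau)D_\phi(x,\hat z)\},\qquad z'=c^+-v.$$
*Then $\|z'-c^+\|_{c^+}\le r/10$ and*
$$G(z')-G(z^\star)+J(z^\star,z')\le C\tau\,J(z^\star,z).$$

*Proof.* Let $\mathcal R=\{x:S(x+v)\succeq\tau S(\hat z)\}$ and $\psi(x)=\phi(x+v)$. On $\mathcal R$ we have $\|v\|_{x+v}\le3\nu/\tau\le r/10$, which gives the first claim. Combined with (C.3), it also gives
$$(1-\tau)\nabla^2\psi\preceq\nabla^2G\preceq(1+\tau)\nabla^2\psi\quad\text{on }\mathcal R.$$
Thus $z'$ minimizes over $\mathcal R$ the function $G(z)+\langle\theta,x-z\rangle+(1+\tau)D_\psi(x,z)$. This function lies above $G$, so the minimum is attained. The Bregman proximal inequality [CT93, Lemma 3.2] yields, for every $q\in\mathcal R$,
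$$G(z')+D_\psi(q,z')\le G(q)+2\tau D_\psi(q,z).$$

Take $q=(1-2\tau)z^\star+2\tau z$. It belongs to $\mathcal R$ because
$$S(q+v)\succeq2\tau S(z)-3\nu S(\hat z)\succeq\tau S(\hat z).$$
By convexity and (C.3), $G(q)-G(z^\star)\le4\tau D_\phi(z,z^\star)$ and $D_\psi(q,z)\le2D_\phi(z^\star,z)$. Hence
$$G(z')-G(z^\star)+\tfrac12D_\phi(q,z')\le4\tau J(z^\star,z).$$

Since $G(z')-G(z^\star)\ge\frac12D_\phi(z',z^\star)$, it remains to show that
$$J(z^\star,z')\le C\,[D_\phi(z',z^\star)+D_\phi(q,z')].$$
The quadratic part of $J$ is at most $2D_\phi(z',z^\star)$. Let $t_i$ be the ordered eigenvalues of $S(z')^{-1}S(z^\star)$.

- If $t_i\le4$, then $j(t_i)\le C\omega(1/t_i)$, and $\omega(1/t_i)$ is a term of $D_\phi(z',z^\star)$.
- If $t_i>4$, then $S(q)\succeq S(z^\star)/2$ shows that the $i$th eigenvalue $t_i'$ of $S(z')^{-1}S(q)$ is at least $t_i/2>2$. So $j(t_i)\le C\omega(t_i')$, and $\omega(t_i')$ is a term of $D_\phi(q,z')$. ∎

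#### Step 5: conclusion

Suppose for now that $J(z^\star,X_t)$ is polynomial. Apply Lemma 4 with $c=z'=X_t$, and then alternate Lemmas 5 and 4. By (B.3), consecutive means $z$ and $z^+$ satisfy
$$J(z^\star,z^+)\le C\tau J(z^\star,z)+C\nu^2.$$
Fix $\sigma$ so that $C\tau\le1/2$. After $O(L)$ rounds we have $J(z^\star,z)\le C\nu^2$, and therefore $\|z^\star-\hat z\|_{\hat z}\le r$ by (B.1).

By Lemma 3(b), a final call with center $\hat z$ and $\theta=0$ samples $p^\eta$. This implements (RPS:2) with $O(L^2)$ calls.

It remains to bound $J(z^\star,X_t)$ along the exact chain. By relative convexity, (B.4) and (B.1),
$$\alpha\,\mathbb E_\pi J(Y,x_0)\le d+CR(1+R).$$
For $t\ge1$, (C.1) and (2.2) provide random variables $Y,Y'\sim\pi$ with
$$\mathbb ED_\phi(Y,X_t)\le R,\qquad\mathbb ED_\phi(X_t,Y')\le\lambda R/\alpha.$$
By Markov's inequality, these two divergences, $J(Y,x_0)$ and $J(Y',x_0)$ are all polynomial outside an event of probability $\varepsilon/(12t_*)$.

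Off this event, (B.1) gives $e^{-O(L)}S(x_0)\preceq S(X_t)\preceq e^{O(L)}S(x_0)$, and $|B(X_t-x_0)|$ is polynomial. So $J(X_t,x_0)$ is polynomial. The same argument applies to $X_{t+1}$. Lemma 2 and (B.3) give $J(z^\star,X_{t+1})\le4n$, except with negligible probability. Two applications of (B.2) now show that $J(z^\star,X_t)$ is polynomial.

There are $t_*=O(KL^7)$ outer steps, hence $O(KL^9)$ calls. This proves Theorem 1. ∎

### C.4 Proof of Theorem 2

Use $\phi=\frac12|\cdot|^2$ and $\lambda=\beta L^8$. Set $\sigma=L^{-4}$, $b=L^2$ and $\|\cdot\|=|\cdot|_\infty$. After rescaling space by $\sqrt\lambda$, the conditional distribution has the form
$$p\propto e^{-f(x)}\prod_i\rho_i(x_i),$$
where $\|\nabla^2f\|_{\rm op}\le\sigma^2$ and each $\rho_i$ is a known $1$-strongly log-concave density.

Let $\rho^\theta\propto e^{-\langle\theta,x\rangle}\prod_i\rho_i$. Its mean $c_\theta$ is a $1$-Lipschitz function of $\theta$. Apply Theorem 3 to $f_\theta(y)=f(c_\theta+y)-\langle\theta,y\rangle$, and define
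$$\tilde p_\theta(x)\propto e^{-\tilde f_\theta(x-c_\theta)}\rho^\theta(x),\qquad\Psi(\theta)=-\mathbb E_{\tilde p_\theta}u_\theta(X-c_\theta).$$
The measure $\tilde p_\theta$ is $(1-2\sigma)$-strongly log-concave. It is proportional to $p$ wherever $N(x-c_\theta)\le b/2$.

**Sampling the model.** Let $\xi$ be the coordinatewise increasing map that transports the standard Gaussian to $\rho^\theta$. Strong log-concavity gives $0<\xi_i'\le1$.

Let $\Phi$ be the standard normal distribution function, and let $\mathcal I$ be the density of the $i$th marginal composed with its quantile function. Then $\xi_i'(w)=\Phi'(w)/\mathcal I(\Phi(w))$. The function $\mathcal I$ is positive and concave on $(0,1)$ [Bob96], so $|(\log\mathcal I)'(t)|\le1/\min(t,1-t)$. Consequently, almost everywhere,
$$|\xi_i''(w)|\le|w|+\Phi'(w)/\Phi(-|w|)\le2|w|+1.$$
Continue each $\xi_i$ affinely outside $[-L,L]$ and mollify it at a negligible scale. Call the result $\hat\xi$.

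Replace $\tilde f_\theta$ by the function $\tilde f_{\theta,\ell}$ of Theorem 3(iv), which changes $\tilde p_\theta$ negligibly by (2.3). Since $|\nabla\tilde f_{\theta,\ell}|_\infty\le2\sigma b=2L^{-2}$, the potential
$$W(w)=\tfrac12|w|^2+\tilde f_{\theta,\ell}(\hat\xi(w)-c_\theta)$$
has Hessian $I+O(1/L)$. So the Euclidean sampler applies to it.

With either $\xi$ or $\hat\xi$ in $W$, the conditional law of each coordinate is a Gaussian perturbed by a $1$-Lipschitz potential. Both measures therefore put negligible mass outside $[-L+1,L-1]^d$. Inside this cube, their potentials differ negligibly. Applying $\xi$ to the output of the sampler thus draws $X\sim\tilde p_\theta$ up to a negligible additional error. It also follows that $|X-c_\theta|_\infty\le2L$, except with negligible probability.

**Finding the tilt.** Put $\delta=\theta'-\theta$, and apply Theorem 3(iii) with $w=-\delta$ and $e=\sigma^2|\delta|$. The gradients of the potentials of $\tilde p_\theta$ and $\tilde p_{\theta'}$ differ by at most $3|\delta|$, so $W_2(\tilde p_\theta,\tilde p_{\theta'})\le4|\delta|$. As in Lemma 3(a), $\Psi$ satisfies (C.2). Since $u_\theta$ is $2\sigma^2$-Lipschitz, one call estimates $\Psi(\theta)$ to accuracy $\nu=\sigma^2L$ in $|\cdot|_\infty$, except with negligible probability.

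Start from $\theta_0=\nabla f(X_t)$. Because $u_{\theta_0}$ takes values in $\nabla f_{\theta_0}(\mathcal B_b)$,
$$|\Psi(\theta_0)|\le|c_{\theta_0}-X_t|+b\sqrt d.$$
Let $s^2=\int|x-X_t|^2\,p(dx)$. By (2.3), $W_2(p,\rho^{\theta_0})\le\sigma^2s$, so $|c_{\theta_0}-X_t|\le2s$. By (C.1), $\mathbb Es^2$ is polynomial. Hence $|\Psi(\theta_0)|$ is polynomial outside an event of probability $\varepsilon/(4t_*)$.

Now run $O(L)$ steps of Lemma 1, starting from the box of radius zero. This gives $\theta$ with $|\Psi(\theta)|_\infty=O(\sigma^2L^2)$. For this $\theta$, a sample $X\sim\tilde p_\theta$ satisfies
$$N(X-c_\theta)\le2L+1\le b/4,$$
except with negligible probability. The measure $p$ has Poincaré constant at most $2$. Corollary 2, with the roles of the true measure and the model exchanged, shows that $\|p-\tilde p_\theta\|_{\rm TV}$ is negligible. One more call completes (RPS:2).

There are $O(KL^9)$ outer steps, with $O(L)$ calls in each. This proves Theorem 2. ∎

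## D Proof of the extension theorem

The construction deforms the graph of $\nabla f$ by means of a generating function. The coordinates $y\pm u/\sigma$ are those of Minty's parametrization of a graph [Min62].

Let $h_0(w)=\max_{x\in\mathcal B_b}\{\langle w,x\rangle-\frac12|x|^2\}$, whose gradient is the Euclidean projection onto $\mathcal B_b$. Let $h$ be the convolution of $h_0$ with the probability density proportional to $(b^2/4-|w|^2)_+^2$. Then $h\in C^3$ and
$$0\preceq\nabla^2h\preceq I,\qquad\nabla h\in\mathcal B_b,\qquad\|\nabla^3h\|_{\rm op}\le Cd/b.$$
On $\mathcal B_{b/2}$, the function $h$ equals $\frac12|w|^2$ plus a constant. Define
$$\Sigma(y,u)=\tfrac\sigma2\,[h(y+u/\sigma)-h(y-u/\sigma)].$$

Differentiating shows that $\partial_u\Sigma\in\mathcal B_b$ and $\partial_y\Sigma\in\mathcal B_{\sigma b}$. It also gives the following bounds on increments:
$$|\Delta\partial_u\Sigma|\le|\Delta y|+|\Delta u|/\sigma,\qquad|\Delta\partial_y\Sigma|\le\sigma|\Delta y|+|\Delta u|.\tag{D.1}$$
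If $\|y\|+\|u\|/\sigma\le b/2$, the polarization identity gives
$$\Sigma=\langle y,u\rangle,\qquad\partial_u\Sigma=y,\qquad\partial_y\Sigma=u.\tag{D.2}$$

For each $y$, the map $x\mapsto\partial_u\Sigma(y,\nabla f(x))$ is a $\sigma$-contraction of $\mathcal B_b$. Let $x(y)$ be its fixed point, which is $C^1$ by the implicit function theorem. Set
$$u(y)=\nabla f(x(y)),\qquad\tilde f(y)=f(x)-\langle u,x\rangle+\Sigma(y,u).$$
The last expression is stationary in both $x$ and $u$. Therefore $\nabla\tilde f(y)=\partial_y\Sigma(y,u(y))$.

*Proof of (i).* By (D.1), $x(\cdot)$ is $(1-\sigma)^{-1}$-Lipschitz. So $u$ is $2\sigma^2$-Lipschitz and $\nabla\tilde f$ is $2\sigma$-Lipschitz. Also $\nabla\tilde f\in\mathcal B_{\sigma b}$.

*Proof of (ii).* If $N(y)\le b/2$, then (D.2) gives $x(y)=y$, and the stated identities follow. Conversely, suppose $\|y\|+\|\nabla f(y)\|/\sigma\le b/2$. Then $y$ is a fixed point by (D.2), and uniqueness gives $u(y)=\nabla f(y)$.

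*Proof of (iii).* At the same $y$, (D.1) gives $|x_1-x|\le|u_1-u|/\sigma$. Hence
$$|u_1-u-w|\le e+\sigma|u_1-u|.$$
Rearranging gives the first claim. The second follows from (D.1).

*Proof of (iv).* Unroll the contraction by setting
$$x_0=0,\qquad u_i=\nabla f(x_i),\qquad x_{i+1}=\partial_u\Sigma(y,u_i).$$
Define $\tilde f_\ell=f(x_\ell)-\langle u_\ell,x_\ell\rangle+\Sigma(y,u_\ell)$. All of these are $C^2$ functions of $y$, and
$$\nabla\tilde f_\ell=\partial_y\Sigma(y,u_\ell)+(Du_\ell)^\top(x_{\ell+1}-x_\ell).\tag{D.3}$$
The chain rule, applied backwards, evaluates (D.3) exactly with $O(\ell)$ gradients and Hessian–vector products.

By induction, $\|Dx_i\|_{\rm op}\le2$ and $\|Du_i\|_{\rm op}\le2\sigma^2$. Differentiating the recursion twice gives
$$\|D^2x_{i+1}\|_{\rm op}\le P+\sigma\|D^2x_i\|_{\rm op},$$
where $P$ is polynomial in $n,M,1/b,1/\sigma$. The second derivatives of $x_i$ and $u_i$ are therefore bounded by such a polynomial, uniformly in $i$ and $y$.

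Since $\mathcal B_b$ has Euclidean diameter at most $2b\sqrt n$, both $|x_\ell-x|$ and $|x_{\ell+1}-x_\ell|$ are at most $2b\sqrt n\,\sigma^\ell$. This proves the bounds on $u_\ell-u$ and on $\nabla\tilde f_\ell-\nabla\tilde f$.

Finally, differentiate (D.3). The first term contributes at most $2\sigma$. The term $(Du_\ell)^\top D(x_{\ell+1}-x_\ell)$ contributes at most $8\sigma^2\le\sigma$. The remaining term contains $D^2u_\ell$ multiplied by $x_{\ell+1}-x_\ell$, and contributes at most $E$. ∎
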